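\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assu}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{Sample autocovariance spectra of arbitrary linear processes\\ in moderately high dimensions}
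\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies the eigenvalues of centered and symmetrized sample autocovariance matrices of $p$-dimensional linear processes when $p,n\to\infty$ and $p/n\to0$. The limit law of Wang, Aue and Paul is obtained, in a form valid for arbitrary coefficient matrices, under one summability condition and one tail condition, and both are shown to be necessary. The spectrum is also determined when these conditions fail. For every linear process with finite variance, it is asymptotically that of the Gaussian counterpart plus an explicit matrix built from the squared innovations. If the effective rank of the spectral density diverges, it is given by a matrix Dyson equation. Strong long memory leads to free stable limits, and heavy tails lead to free convolutions with classical stable laws.
\end{abstract}

\section{Introduction}

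Let $S_\tau$ be the symmetrized lag-$\tau$ sample autocovariance matrix of $n$ observations from a $p$-dimensional linear process $X_t=\sum_\ell A_\ell Z_{t-\ell}$, and let $\Sigma_\tau$ be its mean. This article describes the bulk of the spectrum of $S_\tau-\Sigma_\tau$ when $p\to\infty$ and $p/n\to0$. For i.i.d.\ entries, Bai and Yin (1988) showed that the limiting spectral distribution (LSD) of $C_\tau=\sqrt{n/p}\,(S_\tau-\Sigma_\tau)$ at lag zero is the semicircle law. Wang and Paul (2014) treated separable covariances. Wang, Aue and Paul (2015) found the LSD at every lag for linear processes. They assumed that the $A_\ell$ are Hermitian and simultaneously diagonalizable, that $\|A_\ell\|\le\bar a_\ell$ with $\sum\ell^4\bar a_\ell<\infty$, and that the innovations have a finite fourth moment.

The closest later work is that of Bhattacharjee and Bose (2019). Using free probability and moment assumptions on the innovations, they treat polynomials in the sample autocovariance matrices for short-memory coefficients that converge in $*$-distribution. The removal of commutativity is thus due to them. In the proportional regime $p/n\to c>0$, see Liu, Aue and Paul (2015) and, for long memory with independent rows, Merlev\`ede and Peligrad (2016). In that regime no rescaling is needed. Here the factor $\sqrt{n/p}$ magnifies the effects of memory and of tails. Related effects are known for a single time series (Hannan, 1976; Horv\'ath and Kokoszka, 2008) and for the extreme eigenvalues under heavy tails (Heiny and Mikosch, 2021).

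The main contribution is to locate the exact boundary of the known law and to describe what lies beyond it.
\begin{itemize}
\item Theorem \ref{thm:sharp} replaces the summability and moment assumptions by necessary and sufficient ones, for arbitrary coefficient matrices. For $\bar a_\ell=(1+|\ell|)^{-\beta}$ the exact range is $\beta>3/4$, whereas Wang, Aue and Paul need $\beta>5$ and absolute summability needs $\beta>1$.
\item Theorem \ref{thm:general} covers every linear process with finite variance, at a scale computed from its spectral density. Its universality statement needs no further hypothesis. Its Dyson equation needs only a diverging effective rank, a condition that cannot be omitted.
\item Theorem \ref{thm:long} solves this equation for memory parameters $1/4\le d<1/2$.
\end{itemize}
The results hold in probability. Almost sure convergence is proved only under additional assumptions, which are implied by those of Wang, Aue and Paul.

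Several known ideas enter the proofs. The replacement method is that of Lindeberg, as in Chatterjee (2006). The control of crossing terms by the norm of a covariance operator follows Bandeira, Boedihardjo and van Handel (2023), and the convexity argument for Toeplitz matrices follows Laptev and Safarov (1996). Weighted sums of rank-one matrices were used as models for free infinitely divisible laws by Benaych-Georges (2005) and Cabanal-Duvillard (2005).

Section \ref{sec:main} states the results. Sections \ref{sec:ex} and \ref{sec:app} contain examples and applications. Section \ref{sec:gauss} treats Gaussian matrices, and Sections \ref{sec:pgen}--\ref{sec:plong} prove the three theorems. Technical lemmas are collected in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

Consider the process
\[
X_t=\sum_{\ell\in\mathbb Z}A_\ell Z_{t-\ell},\qquad t\in\mathbb Z .
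\]
The following is assumed throughout.

\begin{assu}
The entries $Z_{jt}$ of the $Z_t$ are i.i.d.\ copies of a fixed real or complex variable $Z$ with $\E Z=0$ and $\E|Z|^2=1$. The $A_\ell$ are complex $p\times p$ matrices, depending on $p$, with $0<\sum_\ell\|A_\ell\|_F^2<\infty$. The lag $\tau\ge0$ is fixed, $n=n(p)$, and $p/n\to0$ as $p\to\infty$.
\end{assu}

The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Write $\tr=p^{-1}\Tr$, so that $\tr|M|=\|M\|_1/p$, and $\re M=(M+M^*)/2$. For functions on $[-\pi,\pi]$ put $\langle f\rangle=(2\pi)^{-1}\int f\,d\theta$ and $\|f\|_2^2=\langle|f|^2\rangle$. Let $T(f)=\langle f\,\mathbf e_\theta\mathbf e_\theta^*\rangle$, with $\mathbf e_\theta=(e^{-it\theta})_{t=1}^n$, be the $n\times n$ Toeplitz matrix of $f$. The transfer function, the spectral density and the autocovariances are
\[
A(\theta)=\sum_\ell A_\ell e^{-i\ell\theta},\qquad F(\theta)=A(\theta)A(\theta)^*,\qquad \Gamma_h=\E X_{t+h}X_t^*=\langle e^{ih\theta}F\rangle .
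\]
With $X=[X_1:\cdots:X_n]$ and $D=T(\cos\tau\theta)$,
\[
S_\tau=\frac{XDX^*}{n-\tau}=\frac1{n-\tau}\sum_{t=1}^{n-\tau}\re(X_{t+\tau}X_t^*),\qquad \Sigma_\tau=\re\Gamma_\tau .
\]
For a scale $b=b_p>0$ define
\begin{equation}\label{eq:H}
H=\frac{XDX^*-\E XDX^*}{b},\qquad
\Delta=\sum_\ell\re(A_{\ell+\tau}V_\ell A_\ell^*),\qquad
V_\ell=\diag\Big(\frac1b\sum_{t=1}^{n-\tau}(|Z_{j,t-\ell}|^2-1)\Big)_{j\le p}.
\end{equation}
Thus $\Delta$ collects the terms of $H$ in which an innovation is multiplied by its own conjugate. The choice $b=(n-\tau)\sqrt{p/n}\sim\sqrt{np}$ gives $H=C_\tau$.

The empirical spectral distribution of a Hermitian matrix $B$ is $\mu_B$, and its Stieltjes transform is $s_B(z)=\tr(B-z)^{-1}$. Always $z\in\mC^+$ and $v=\Im z$. For random probability measures, $\mu_p\approx\mu_p'$ means that the difference of the Stieltjes transforms tends to zero in probability at every $z$. If $(\mu_p')$ is nonrandom and tight, this says that the L\'evy distance tends to zero in probability. Both memory and tails will be measured with the convex function
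\[
\rho(x)=x^2\quad(|x|\le1),\qquad \rho(x)=2|x|-1\quad(|x|>1).
\]

\subsection{Necessary and sufficient conditions at the scale $\sqrt{n/p}$}

In this subsection $H=C_\tau$. Consider the two conditions
\begin{itemize}
\item[\bf A] $\|A_\ell\|\le\bar a_\ell$ for constants $\bar a_\ell$ not depending on $p$, and $\sigma^2:=\sum_{h\in\mathbb Z}\bar\gamma_h^2<\infty$, where $\bar\gamma_h=\sum_\ell\bar a_\ell\bar a_{\ell+h}$;
\item[\bf Z] $n\,\E\rho\big(|Z|^2/\sqrt{np}\big)\to0$.
\end{itemize}
Under {\bf A}, put $\tilde\Gamma_h=(\Gamma_{h+\tau}+\Gamma_{h-\tau})/2$ and
\begin{equation}\label{eq:S}
\cS(M)=\big\langle\cos^2(\tau\theta)\tr(FM)\,F\big\rangle=\sum_h\tr(\tilde\Gamma_{-h}M)\,\tilde\Gamma_h,\qquad\text{so that}\quad\|\cS(M)\|\le\sigma^2\tr|M| .
\end{equation}
The map $\cS$ preserves positivity. Hence, for Hermitian $B$, the equation
\begin{equation}\label{eq:dyson0}
(B-z-\cS(M))M=I
\end{equation}
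has exactly one solution with positive definite imaginary part. It satisfies $\|M\|\le1/v$, and $m_p^0[B]=\tr M$ is the Stieltjes transform of a probability measure $\nu_p^0[B]$ (Helton, Rashidi Far and Speicher, 2007; Ajanki, Erd\H os and Kr\"uger, 2019).

\begin{thm}\label{thm:sharp}
Suppose in (a)--(c) that {\bf A} holds.
\begin{itemize}
\item[(a)] $\mu_{C_\tau}\approx\nu_p^0[\Delta]$.
\item[(b)] If {\bf Z} holds, then $\mu_{C_\tau}\approx\nu_p^0[0]$. The convergence is almost sure if in addition either $\E|Z|^4<\infty$ or $\sum\ell^4\bar a_\ell<\infty$.
\item[(c)] Conversely, if $\mu_{C_\tau}\approx\nu_p^0[0]$ and $\liminf\tr|\Sigma_\tau|>0$, then {\bf Z} holds.
\item[(d)] Let $\bar a_\ell\ge0$ be any square-summable sequence with $\sigma=\infty$, and let $A_\ell=\bar a_\ell I$. Then no subsequence of $(\E\mu_{C_0})$ is tight, whatever the law of $Z$ and the rate $n(p)$.
\end{itemize}
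\end{thm}

The nondegeneracy condition in (c) is automatic for $\tau=0$ under the usual normalization $A_0=I$. The next statement contains Theorems 2.1 and 2.2 of Wang, Aue and Paul (2015).

\begin{cor}\label{cor}
Under {\bf A} and {\bf Z}, $\mu_{C_\tau}$ converges weakly to a nonrandom law, in the mode stated in Theorem \ref{thm:sharp}(b), in each of the following cases.
\begin{itemize}
\item[(i)] The normalized trace of every word in the $\Gamma_h$ converges.
\item[(ii)] $A_\ell=U\diag(f_\ell(\mathbf a_j))_{j\le p}U^*$, where $U$ is unitary, the $f_\ell$ are continuous on $\mathbb R^{m}$ with $|f_\ell|\le\bar a_\ell$, and the empirical distribution of the $\mathbf a_j$ converges weakly to $F^{\mathcal A}$.
\end{itemize}
In case (ii), let $\psi(\mathbf a,\theta)=|\sum_\ell f_\ell(\mathbf a)e^{-i\ell\theta}|^2$ and $R_\tau(\mathbf a,\mathbf a')=\langle\cos^2(\tau\theta)\psi(\mathbf a,\theta)\psi(\mathbf a',\theta)\rangle$. For $v\ge3\sigma$, the Stieltjes transform of the limit is given by
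\[
s(z)=-\int\frac{dF^{\mathcal A}(\mathbf a)}{z+\beta(z,\mathbf a)},\qquad
\beta(z,\mathbf a)=-\int\frac{R_\tau(\mathbf a,\mathbf a')\,dF^{\mathcal A}(\mathbf a')}{z+\beta(z,\mathbf a')},
\]
where $\beta$ is the unique solution with $|\beta|\le v/2$.
\end{cor}

\subsection{Intuition}

For a Gaussian process with $F=fI$ and $\tau=0$, the matrix $H$ has the law of $\sum_k\lambda_k(y_ky_k^*-I/p)$. Here the $y_k$ are independent vectors with covariance $I/p$, and the $\lambda_k$ are the eigenvalues of $pT(f)/b$. Small $\lambda_k$ add up in the square and produce a semicircular component. Large $\lambda_k$ act as free jumps and enter the centering linearly. This suggests choosing $b$ so that $\sum_k\rho(\lambda_k)$ is of order $p$. For other innovations, a product of two distinct entries still has finite variance, so heavy tails should act only through $\Delta$.

\subsection{Extension to all linear processes}

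For an integrable function $f$ define the Luxemburg norm
\[
N(f)=\inf\{b>0\colon n\langle\rho(pf/b)\rangle\le p\}.
\]
For $f\ge0$ and $p\le n$, Jensen's inequality and the bound $\rho(x)\le x^2$ give
\begin{equation}\label{eq:N}
\sqrt{np}\,\langle f\rangle\le N(f)\le\sqrt{np}\,\|f\|_2 .
\end{equation}
For $n\times n$ matrices $W$ and $p\times p$ matrices $M$ put
\[
\Psi(W)=\frac{\E XWX^*}b=\frac1b\sum_{s,t}W_{st}\Gamma_{s-t},\qquad
\Psi^*(M)=\frac{\E X^*MX}b=\frac pb\,T(\tr FM).
\]
Equation \eqref{eq:dyson0} is replaced by
\begin{equation}\label{eq:dyson}
(B-z-\cR(M))M=I,\qquad \cR(M)=\Psi\big(D-D(I+\Psi^*(M)D)^{-1}\big).
\end{equation}
By Lemma \ref{lem:exist} below, for large $v$ there is a unique solution with $\|M\|\le2/v$, and $m_p[B]=\tr M$ extends to the Stieltjes transform of a probability measure $\nu_p[B]$. This measure depends on the process only through $F$.

Let $H^g$ be defined as $H$, but from an independent array of Gaussian innovations whose real and imaginary parts have the same covariance matrix as those of $Z$.

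\begin{thm}\label{thm:general}
Let $b$ be any scale with $N(\tr F)=O(b)$. Then $\E\tr|H^g|=O(1)$, and the following statements hold.
\begin{itemize}
\item[(a)] $\mu_H\approx\mu_{\Delta+H^g}$.
\item[(b)] If $\delta_p:=N(\|F\|)/(pb)\to0$, then $\mu_H\approx\nu_p[\Delta]$.
\item[(c)] If $n\E\rho(|Z|^2\tr\Gamma_0/b)\to0$, in particular if $\E|Z|^4<\infty$, then $\Delta$ can be replaced by $0$ in (a) and (b). If $\E|Z|^4<\infty$, $\delta_p\to0$ and $\sum\delta_p/p<\infty$, then $\mu_H\approx\nu_p[0]$ almost surely.
\end{itemize}
\end{thm}

The choice $b=N(\tr F)$ is always allowed. For this choice $1/\delta_p=N(\Tr F)/N(\|F\|)\in[1,p]$ is an effective rank of the spectral density. Part (b) only asks that it diverge, however slowly.

\subsection{Strong long memory}

Let $1/4\le d<1/2$. Suppose that there are nonnegative definite matrices $\Omega=\Omega_p$ of bounded norm with
\begin{equation}\label{eq:pole}
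\big\||\theta|^{2d}F(\theta)-\Omega\big\|\le\omega(\theta),
\end{equation}
where $\omega$ is a fixed bounded function that tends to zero at the origin. Put $\gamma=1/(2d)\in(1,2]$ and
\[
b=p\Big(\frac np\Big)^{2d},\quad c_d=\frac{\gamma}{\sin\pi(\gamma-1)}\quad\text{if }d>\tfrac14;\qquad
b=\sqrt{np\log\frac np},\quad c_d=\frac1\pi\quad\text{if }d=\tfrac14 .
\]

\begin{thm}\label{thm:long}
Assume \eqref{eq:pole}. In each case below, $\mu_H$ converges weakly in probability to a nonrandom law with Stieltjes transform $s$. Powers are principal values.
\begin{itemize}
\item[(a)] If $n\E\rho(|Z|^2/b)\to0$ and $\mu_\Omega$ converges weakly to a law $\mu$ that is not concentrated at $0$, then
\[
s=-\int\frac{d\mu(x)}{z+c_d\,x\,w^{\gamma-1}},\qquad w=-\int\frac{x\,d\mu(x)}{z+c_d\,x\,w^{\gamma-1}},
\]
where $w$ is the unique solution in $\mC^+$ of the second equation.
\item[(b)] If $\Omega=I$ and $\mu_\Delta$ converges weakly in probability to a nonrandom law $\mu$, then $s$ is the unique solution in $\mC^+$ of
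\[
s=\int\frac{d\mu(x)}{x-z-c_d\,s^{\gamma-1}} .
\]
\end{itemize}
\end{thm}

The law in (b) is the free convolution of $\mu$ with a free $\gamma$-stable law (Bercovici and Pata, 1999). For $d=1/4$ the latter is the semicircle law with variance $1/\pi$.

\section{Examples}\label{sec:ex}

\begin{exa}
If $\bar a_\ell=(1+|\ell|)^{-\beta}$ with $1/2<\beta<1$, then $\bar\gamma_h\asymp(1+|h|)^{1-2\beta}$. Hence {\bf A} holds exactly when $\beta>3/4$.

Condition {\bf Z} holds for every rate $n(p)$ if and only if $\E|Z|^4<\infty$. Indeed, its left side lies between $p^{-1}\E[|Z|^4;|Z|^2\le\sqrt{np}]$ and $p^{-1}\E|Z|^4$. If only $\E|Z|^r<\infty$ for some $2<r<4$, then by dominated convergence {\bf Z} holds whenever $n^{4/r-1}=O(p)$.
\end{exa}

\begin{exa}
Let $A_\ell=a_\ell I$, where $\sum_{\ell\ge0}a_\ell x^\ell=(1-x)^{-d}$ and $0<d<1/2$. Suppose that $\mathbb P(|Z|>x)\sim cx^{-r}$ with $2<r<4$. Let $b_1=\sqrt{np}$ if $d<1/4$, and let $b_1$ be the scale of Theorem \ref{thm:long} otherwise. Put $b_2=n^{2/r}$ and $b=\max(b_1,b_2)$. Then $\E\tr|V_0|$ is bounded and $\E\tr|V_\ell-V_0|\le4|\ell|/b$, so $\E\tr|\Delta-(\tr\Gamma_\tau)V_0|\to0$. The stable central limit theorem applies to the entries of $V_0$, and there are three phases.
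\begin{itemize}
\item If $b_2/b_1\to0$, the LSD is semicircular for $d\le1/4$ and free $1/(2d)$-stable for $d>1/4$.
\item If $b_2/b_1\to\infty$, it is a totally skewed classical $r/2$-stable law.
\item If $b_2/b_1$ has a finite positive limit, it is a free convolution of laws of these two kinds.
\end{itemize}
\end{exa}

\begin{exa}
The condition $\delta_p\to0$ cannot be omitted from Theorem \ref{thm:general}(b). Let $Z$ be real standard normal, $\tau=0$ and $X_t=(Z_{1,t},\ldots,Z_{1,t-p+1})^T$. Then $F$ has rank one and $\tr F=1$, so $b=\sqrt{np}$ gives $\delta_p=1$. Since $\cR(mI)=m(1+\sqrt{p/n}\,m)^{-1}I$, the measures $\nu_p[0]$ converge to the semicircle law. On the other hand, for fixed $p$ and $n\to\infty$, $\sqrt p\,C_0$ converges in law to a symmetric Toeplitz matrix with independent Gaussian diagonals. If $n(p)$ grows fast enough, the LSD of $C_0$ is therefore the Toeplitz law of Bryc, Dembo and Jiang (2006), whose support is unbounded.
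\end{exa}

\section{Applications}\label{sec:app}

Wang, Aue and Paul (2015) propose to check a fitted model by comparing the spectrum of $C_\tau$ with its theoretical limit. Theorem \ref{thm:sharp} supplies a reference law $\nu_p^0[0]$ that is computed at the given dimension, with no convergence assumption on the coefficients. It also shows that a discrepancy need not indicate wrong coefficients: if {\bf Z} fails and $A_0=I$, a discrepancy occurs at lag zero under the correct model.

For a causal MA($q$) process, \eqref{eq:S} shows that $\nu_p^0[0]$ is the same for all $\tau>q$. This is the basis of spectral methods for order determination. The limit in Theorem \ref{thm:long}(a) does not depend on $\tau$ either. Agreement of the spectra across lags is therefore evidence of a small order only after strong long memory has been excluded.

\section{Gaussian quadratic forms}\label{sec:gauss}

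Let $Y=\sum_\alpha g_\alpha K_\alpha$ be a $p\times n$ Gaussian matrix, where the $g_\alpha$ are finitely many independent real standard normal variables and the $K_\alpha$ are complex matrices. Let $\Lambda$ and $B$ be Hermitian. Define
\begin{gather*}
\eta(W)=\E YWY^*=\sum_\alpha K_\alpha WK_\alpha^*,\qquad \eta^*(M)=\E Y^*MY=\sum_\alpha K_\alpha^*MK_\alpha,\\
W(M)=\Lambda(I+\eta^*(M)\Lambda)^{-1},\qquad \cR(M)=\eta(\Lambda-W(M)),\qquad G=(B+Y\Lambda Y^*-\eta(\Lambda)-z)^{-1}.
\end{gather*}
For $(Y,\Lambda)=(X/\sqrt b,D)$ this is the map $\cR$ of \eqref{eq:dyson}. Two invariances are immediate. First, replacing $(Y,\Lambda)$ by $(YQ^{-1},Q\Lambda Q^*)$, with $Q$ invertible, changes neither $G$ nor $\cR$. Second, the equation $(B-z-\cR(M))M=I$ is preserved when $(B,\Lambda,z,M)$ is replaced by $(B/c,\Lambda/c,z/c,cM)$. Consider the conditions
\begin{gather}
\eta^*(I)\le I,\qquad \E|\Tr YU^*|^2=\sum_\alpha|\Tr K_\alpha U^*|^2\le\delta\|U\|_F^2\quad\text{for all }U,\label{eq:condY}\\
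\|\Lambda\|\le1,\qquad \Tr\Lambda^2\le p,\qquad \eta(\Lambda^2)\le I.\label{eq:condL}
\end{gather}

\begin{pro}\label{pro:gauss}
Assume \eqref{eq:condY}, \eqref{eq:condL} and $v\ge6$. Then $(B-z-\cR(M))M=I$ has a unique solution with $\|M\|\le2/v$, and $\tr|\E G-M|\le C\delta$ for an absolute constant $C$.
\end{pro}

\begin{proof}
\emph{Step 1: Stability.} The completely positive maps $\eta^*$ and $V\mapsto\eta(\Lambda V\Lambda)$ are contractions in operator norm. By duality, $\|\Lambda\eta^*(M)\Lambda\|_1\le\|M\|_1$. For $\|M\|,\|M'\|\le1/2$,
\begin{align*}
\Lambda-W(M)&=\Lambda(I+\eta^*(M)\Lambda)^{-1}\eta^*(M)\Lambda,\\
W(M')-W(M)&=(I+\Lambda\eta^*(M))^{-1}\,\Lambda\eta^*(M-M')\Lambda\,(I+\eta^*(M')\Lambda)^{-1}.
\end{align*}
Since $\eta$ contracts the trace norm, it follows that $\|\cR(M)\|\le2\|M\|$ and $\|\cR(M)-\cR(M')\|_1\le4\|M-M'\|_1$. Lemma \ref{lem:stab} therefore applies.

\emph{Step 2: Integration by parts.} Put $\bar G=\E G$ and $W=W(\bar G)$, so that $W+W\eta^*(\bar G)\Lambda=\Lambda$. The derivative of $G$ with respect to $g_\alpha$ is $\partial_\alpha G=-G(K_\alpha\Lambda Y^*+Y\Lambda K_\alpha^*)G$. Hence
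\[
\E[YWY^*G]=\eta(W)\bar G-\sum_\alpha\E[YWK_\alpha^*GK_\alpha\Lambda Y^*G]-\sum_\alpha\E[YWK_\alpha^*GY\Lambda K_\alpha^*G].
\]
Add $\E[YW\eta^*(\bar G)\Lambda Y^*G]$ to both sides and use the definition of $G$. This gives
\[
(B-z-\cR(\bar G))\bar G=I+\cE_1+\cE_2,
\]
where, for every nonrandom $U$,
\begin{align*}
\Tr U\cE_1&=\sum_\alpha\E\Tr\big[(G-\bar G)\cdot K_\alpha\Lambda Y^*GUYWK_\alpha^*\big],\\
\Tr U\cE_2&=\sum_\alpha\E\Tr\big[GY\Lambda K_\alpha^*\cdot GUYWK_\alpha^*\big].
\end{align*}
By Lemma \ref{lem:stab}, it suffices to bound both expressions by $C\delta p$ when $\|U\|\le1$.

\emph{Step 3: Crossing sums.} For a family of matrices $P=(P_\alpha)$ let $\fn P^4=\sum_{\alpha,\beta}|\Tr P_\alpha^*P_\beta|^2$. Then $\fn P$ is the Schatten $4$-norm of the map $x\mapsto\sum x_\alpha P_\alpha$. It is unchanged by taking adjoints, and $\fn{(U_1P_\alpha U_2)}\le\|U_1\|\|U_2\|\fn P$. Moreover
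\[
\Big\|\sum_\alpha P_\alpha\otimes P_\alpha'\Big\|_F^2=\sum_{\alpha,\beta}\Tr(P_\alpha^*P_\beta)\Tr(P_\alpha'^*P_\beta')\le\fn P^2\fn{P'}^2 .
\]
Writing the trace in coordinates and applying the Cauchy--Schwarz inequality over the four matrix indices therefore yields
\begin{equation}\label{eq:cross}
\Big|\sum_{\alpha,\beta}\Tr(Q_\beta P_\alpha Q_\beta'P_\alpha')\Big|\le\fn P\,\fn{P'}\,\fn Q\,\fn{Q'} .
\end{equation}
By \eqref{eq:condY}, for every matrix $V$ with $n$ rows,
\[
\fn{(K_\alpha V)}^4=\sum_{\alpha,\beta}|\Tr K_\beta VV^*K_\alpha^*|^2\le\delta\sum_\alpha\|K_\alpha VV^*\|_F^2\le\delta\|V^*V\|_F^2 .
\]
Let $L=|\Lambda|^{1/2}$. Then $\|L^2\|_F^2\le p$, $WW^*\le4\Lambda^2$, and
\[
\E\|Y\Lambda^2Y^*\|_F^2\le\|\eta(\Lambda^2)\|_F^2+2\sum_{\alpha,\beta}\|K_\alpha\Lambda^2K_\beta^*\|_F^2\le p+2\Tr\Lambda^4\le3p .
\]
Consequently,
\begin{equation}\label{eq:fam}
\E\fn P^4\le C\delta p\qquad\text{for } P=(K_\alpha L),\ (K_\alpha\Lambda Y^*),\ (K_\alpha W^*Y^*),\ (\partial_\alpha G).
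\end{equation}

\emph{Step 4: The error terms.} In both expressions of Step 2 the factor before the dot has mean zero. For $\cE_2$ this holds because that factor is odd in $g$. Apply the Gaussian covariance identity
\[
\E[(\varphi-\E\varphi)\psi]=\int_0^1\sum_\beta\E[\partial_\beta\varphi(g^t)\,\partial_\beta\psi(g)]\,dt,\qquad g^t=tg+\sqrt{1-t^2}\,g',
\]
where $g'$ is an independent copy of $g$. Write $\Lambda=L\Lambda_0L$ and $W=LW_0L$, with $\Lambda_0=\sgn\Lambda$ and $W_0=\Lambda_0(I+L\eta^*(\bar G)L\Lambda_0)^{-1}$. Note that $\|W_0\|\le2$.

For $\cE_1$, the derivative of the first factor is $\partial_\beta G$, and that of the second is
\[
(K_\alpha L)(\Lambda_0LK_\beta^*GU)(YWK_\alpha^*)+(K_\alpha\Lambda Y^*)(\partial_\beta G\,U)(YWK_\alpha^*)+(K_\alpha\Lambda Y^*)(GUK_\beta L)(W_0LK_\alpha^*).
\]
For $\cE_2$, the derivatives of the two factors are
\[
(\partial_\beta G)(Y\Lambda K_\alpha^*)+(GK_\beta L)(\Lambda_0LK_\alpha^*)\quad\text{and}\quad(\partial_\beta G\,U)(YWK_\alpha^*)+(GUK_\beta L)(W_0LK_\alpha^*).
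\]
This produces seven sums of the form \eqref{eq:cross}. Up to adjoints and bounded factors, each family in them is one of those in \eqref{eq:fam}, evaluated at $g$ or at $g^t$. H\"older's inequality bounds each expectation by $C\delta p$.
\end{proof}

Define the \emph{amplified model} by $Y^{(k)}=\sum_\alpha K_\alpha\otimes\Xi_\alpha$, $\Lambda\otimes I_k$ and $B\otimes I_k$. Here the $\Xi_\alpha$ are independent $k\times k$ matrices with i.i.d.\ $N(0,1/k)$ entries.

\begin{lemma}\label{lem:exist}
For arbitrary $Y,\Lambda,B$ and all large $v$, the equation $(B-z-\cR(M))M=I$ has a unique solution with $\|M\|\le2/v$. It extends analytically to $\mC^+$, with $\Im M\ge0$ and $\|M\|\le1/v$. The mean spectral distributions of the amplified models converge weakly, as $k\to\infty$, to a probability measure with Stieltjes transform $\tr M$.
\end{lemma}

\begin{proof}
By the two invariances, \eqref{eq:condY} and \eqref{eq:condL} may be assumed. The amplified model satisfies them with $pk$ and $\delta/k$ in place of $p$ and $\delta$, and its equation is solved by $M\otimes I_k$. By Proposition \ref{pro:gauss}, the normalized partial traces of its mean resolvent converge to $M$ for $v\ge6$. Vitali's theorem gives convergence on $\mC^+$, and with it the stated bounds. The mean spectral distributions are tight, since their first absolute moments are at most $\|B\|+2\|\Lambda\|\tr\eta(I)$.
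\end{proof}

One special case will be needed twice. Let $\tau=0$ and $F=f\Omega$, with $f$ scalar and $\Omega\geq 0$ nonzero, and put $\Theta=pT(f)/b$. Then $\Psi^*(M)=\tr(\Omega M)\Theta$ and $\Psi(W)=p^{-1}\Tr(W\Theta)\Omega$. Thus \eqref{eq:dyson} reads
\begin{equation}\label{eq:sep}
M=(B-z-r_p(w)\Omega)^{-1},\qquad w=\tr\Omega M,\qquad r_p(w)=\frac1p\Tr\phi_w(\Theta),\qquad\phi_w(x)=\frac{x^2w}{1+xw}.
\end{equation}
The function $w(z)$ is nonconstant with $\Im w\ge0$, so it takes values in $\mC^+$. There $r_p$ is analytic with $\Im r_p\ge0$. By analytic continuation, \eqref{eq:sep} holds for all $z\in\mC^+$.

\section{Proof of Theorem \ref{thm:general}}\label{sec:pgen}

\subsection{Normalization and first moments}

The proof uses only the following property. There are a constant $\kappa\ge1$ and, for each large $p$, an integrable function $f$ and a number $\delta\in(0,1]$ such that, with $\Theta=pT(f)/b$,
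\begin{equation}\label{eq:hyp}
\tr F\le f,\qquad\|F\|\le\delta pf,\qquad\Tr\rho(\Theta)\le\kappa p,\qquad\sqrt{np}\,\tr\Gamma_0\le\kappa b .
\end{equation}
Under the hypothesis of the theorem, take $f=\tr F$ and $\delta=1$. If $\delta_p\to0$, take instead $\delta=\delta_p$ and $f=\tr F+\|F\|/(\delta_pp)$. In both cases $N(f)=O(b)$, so \eqref{eq:hyp} follows from Lemma \ref{lem:toep} and \eqref{eq:N}.

Index the innovations by $\alpha=(j,u)$. Then $X=\sum_\alpha Z_\alpha E_\alpha$, where $E_\alpha$ has columns $A_{t-u}e_j$, $t=1,\ldots,n$. Hence
\begin{equation}\label{eq:E}
E_\alpha E_\alpha^*\le\Gamma_0,\qquad\sum_\alpha\|E_\alpha\|_F^2=np\tr\Gamma_0 .
\end{equation}
The estimates below are first applied to finitely many $\alpha$ and then extended by $L^1$ convergence. The matrix $T(f)$ is positive definite. Put
\[
Y=p^{-1/2}XT(f)^{-1/2}=\sum_\alpha Z_\alpha K_\alpha,\qquad\Lambda=\Theta^{1/2}D\Theta^{1/2}.
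\]
Then $H=Y\Lambda Y^*-\eta(\Lambda)$ and $K_\alpha\Theta^{1/2}=E_\alpha/\sqrt b$. Condition \eqref{eq:condY} holds, because $\E X^*X=pT(\tr F)\le pT(f)$ and
\[
\E|\Tr XU^*|^2=\langle(U\mathbf e_\theta)^*F\,U\mathbf e_\theta\rangle\le\delta p\Tr(UT(f)U^*).
\]
In particular $\|K_\alpha\|_F^2\le\delta$.

For i.i.d.\ centered real variables $\xi_\alpha$ let $\Delta(\xi)=b^{-1}\sum_\alpha\xi_\alpha E_\alpha DE_\alpha^*$. The substitution $\ell=t-u$ turns this into the expression for $\Delta$ in \eqref{eq:H}, with $\xi$ in place of $|Z|^2-1$. Since $\sum_{j,\ell}\|A_{\ell+\tau}e_j\|\|A_\ell e_j\|\le\Tr\Gamma_0$,
\begin{equation}\label{eq:diag}
\E\tr|\Delta(\xi)|\le\frac{\tr\Gamma_0}b\,\E\Big|\sum_{t=1}^{n-\tau}\xi_{1t}\Big|\le\kappa\Big(\frac{\E\xi^2}p\Big)^{1/2}.
\end{equation}
For i.i.d.\ $y_t\ge0$ and $k\le n$, splitting $y_t$ at the level one gives
\begin{equation}\label{eq:split}
\E\Big|\sum_{t\le k}(y_t-\E y_t)\Big|\le2n\E\rho(y_1)+\sqrt{n\E\rho(y_1)} .
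\end{equation}

Write $[\,\cdot\,]_{\ne}$ for the part of a double sum over $\alpha,\beta$ with $\alpha\ne\beta$. Thus $H=\Delta+b^{-1}[XDX^*]_{\ne}$.

\begin{lemma}\label{lem:off}
Let $X$ and $X'$ be linear processes with standardized innovations such that the pairs $(Z_\alpha,Z_\alpha')$ are i.i.d. If $\tr F\le f$, $\tr F'\le f$ and $\Tr\rho(\Theta)\le\kappa p$, then
\[
\E\tr\big|[XDX'^*]_{\ne}\big|\le4\kappa b .
\]
Consequently, $\E\tr|[XDX'^*]_{\ne}|\le8\sqrt{N(\tr F)N(\tr F')}$ always holds.
\end{lemma}

\begin{proof}
Let $\lambda_k$ and $x_k$ be the eigenvalues and orthonormal eigenvectors of $\Lambda$. Since $|\lambda_k|\le x_k^*\Theta x_k$, Jensen's inequality gives $\sum\rho(\lambda_k)\le\Tr\rho(\Theta)\le\kappa p$. Split $\Lambda=\Lambda_1+\Lambda_2$ according to whether $|\lambda_k|>1$ or not. Then $\|\Lambda_1\|_1\le\kappa p$ and $\|\Lambda_2\|_F^2\le\kappa p$.

Normalize $X'$ to $Y'=\sum Z'_\alpha K'_\alpha$ with the same $T(f)$. For a unit vector $x$, both $\E\|Yxx^*Y'^*\|_1$ and $\sum_\alpha\E|Z_\alpha Z_\alpha'|\|K_\alpha x\|\|K_\alpha'x\|$ are at most one. So $\E\tr|[Y\Lambda_1Y'^*]_{\ne}|\le2\kappa$. Terms belonging to different unordered pairs $\{\alpha,\beta\}$ are orthogonal, so
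\[
\E\big\|[Y\Lambda_2Y'^*]_{\ne}\big\|_F^2\le2\sum_{\alpha,\beta}\|K_\alpha\Lambda_2K_\beta'^*\|_F^2\le2\kappa p .
\]
The first claim follows because $2\kappa+\sqrt{2\kappa}\le4\kappa$. For the second, apply the first to $\sqrt c\,X$ and $X'/\sqrt c$, with $f=c\tr F+c^{-1}\tr F'$, $b=N(f)$ and $\kappa=1$, and optimize over $c$.
\end{proof}

Lemma \ref{lem:off} and \eqref{eq:diag} show that $\E\tr|H^g|=O(1)$. They also give a comparison bound. Let two transfer functions $A,A'$ be driven by the same Gaussian innovations, with $N(\tr F)+N(\tr F')=O(b)$. Then
\begin{equation}\label{eq:compare}
\E\tr|H^g-H'^g|\le C\Big(\frac{N(\tr(A-A')(A-A')^*)}b\Big)^{1/2}+o(1).
\end{equation}

For nonrandom Hermitian $B$ put $\bar s_p[B]=\E s_{B+H^g}$. By Lemmas \ref{lem:basic} and \ref{lem:exist}, both $\bar s_p[B]$ and $m_p[B]$ are Lipschitz in $B$ for the norm $\tr|\cdot|$, with constant $v^{-2}$.

\begin{pro}\label{pro:univ}
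Assume \eqref{eq:hyp} and fix $z\in\mC^+$.
\begin{itemize}
\item[(i)] If $\delta\to0$, then $\sup_B|\bar s_p[B]-m_p[B]|\to0$.
\item[(ii)] If $\E|Z|^4<\infty$, then $\sup_B\E|s_{B+H}-\bar s_p[B]|\to0$. If moreover $\sum_p\delta/p<\infty$, then $s_H-\E s_H\to0$ almost surely.
\item[(iii)] In all cases, $\E|s_H-\bar s_p[\Delta]|\to0$.
\end{itemize}
\end{pro}

The theorem follows from this proposition. For (a), combine (iii) with (ii) applied to $H^g$ conditionally on $\Delta$. For (b), combine (iii) with (i). In (c), $\E\tr|\Delta|\to0$ by \eqref{eq:diag} and \eqref{eq:split}, and (ii) gives the almost sure statement. The proposition is proved in the next three subsections.

\subsection{Rank reduction and proof of (i)}

Fix $R\ge1$. Let $\Pi$ be the spectral projection of $\Theta$ on $[0,R]$, and let $\Lambda'=\Pi\Lambda\Pi$. Then
\[
\rank(I-\Pi)\le\kappa p/R,\qquad\|\Lambda'\|\le R,\qquad\Lambda'^2\le R\Theta,\qquad\Tr\Lambda'^2\le\Tr(\Theta\Pi)^2\le\kappa Rp .
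\]
Let $P$ project onto the intersection of the spectral subspaces $\{\eta(\Lambda'^2)\le R^2\}$ and $\{\Gamma_0\le R\tr\Gamma_0\}$. By Markov's inequality, $\rank(I-P)\le(\kappa+1)p/R$. Put $Y'=PY$, $K_\alpha'=PK_\alpha$ and
\[
H'=B-\eta(\Lambda)+Y'\Lambda'Y'^*.
\]
Then $\rank(B+H-H')\le6\kappa p/R$, and so
\begin{equation}\label{eq:rank}
|s_{B+H}-s_{H'}|\le12\kappa/(Rv).
\end{equation}

Suppose that the innovations are Gaussian. Then $H'$ is a model of Section \ref{sec:gauss}, with $B$ replaced by $B-\eta(\Lambda)+P\eta(\Lambda')P$. Let $m'$ be the normalized trace of its Dyson solution. The bound \eqref{eq:rank} also holds for the amplified models, so $|m_p[B]-m'|\le12\kappa/(Rv)$ by Lemma \ref{lem:exist}. The pair $(Y',\Lambda'/(\kappa R))$ satisfies \eqref{eq:condY} and \eqref{eq:condL}. Along any sequence $B=B_p$, Proposition \ref{pro:gauss} therefore gives $\E s_{H'}-m'\to0$ for $v\ge6\kappa R$. By Vitali's theorem this holds for all $z$. Letting $R\to\infty$ proves (i).

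\subsection{Four moments: proof of (ii)}

Constants may now depend on $\kappa$, $R$, $v$ and $\E|Z|^4$, but not on $B$. Put $k_\alpha=\|K_\alpha'\Lambda'\|_F^2$ and $Q_\alpha=K_\alpha'\Lambda'K_\alpha'^*=b^{-1}PE_\alpha\Pi D\Pi E_\alpha^*P$. From \eqref{eq:hyp}, \eqref{eq:E} and the choice of $\Pi$ and $P$,
\begin{equation}\label{eq:infl}
\begin{gathered}
\sum_\alpha k_\alpha\le\Tr\Lambda'^2\le Cp,\qquad k_\alpha\le C\delta,\qquad k_\alpha\le\frac{R\|E_\alpha\|_F^2}b\le C\sqrt{\frac pn},\\
\|Q_\alpha\|_1^2\le\delta k_\alpha,\qquad\sum_\alpha\|Q_\alpha\|_F^2\le\frac{R\tr\Gamma_0\cdot np\tr\Gamma_0}{b^2}\le C .
\end{gathered}
\end{equation}

\emph{Step 1: The mean.} By the last bound, $\E\tr|\sum_\alpha(|Z_\alpha|^2-1)Q_\alpha|\le Cp^{-1/2}$. This sum can thus be removed from $H'$, and the same is true in the Gaussian case. In the remaining matrix, replace the $Z_\alpha$ by their Gaussian counterparts one at a time. At step $\alpha$ the matrix has the form
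\[
H_\alpha+\zeta J_\alpha+\bar\zeta J_\alpha^*,\qquad J_\alpha=\sum_{\beta\ne\alpha}\bar\zeta_\beta K_\alpha'\Lambda'K_\beta'^* .
\]
Here $\zeta$ is the variable being replaced, the $\zeta_\beta$ are the current values of the others, and $(H_\alpha,J_\alpha)$ is independent of $\zeta$. Since $\sum_\beta\|K_\alpha'\Lambda'K_\beta'^*\|_F^2\le k_\alpha$, expanding the fourth power gives $\E\|J_\alpha\|_F^4\le Ck_\alpha^2$.

Expand the resolvent at $H_\alpha$ to second order. These terms have the same expectation for both choices of $\zeta$, and the normalized trace of the remainder is at most $C|\zeta|^3\|J_\alpha\|_F^3/p$. The total error is at most $Cp^{-1}\sum k_\alpha^{3/2}\le C(p/n)^{1/4}$. Hence $\E s_{H'}$ differs from its Gaussian version by $o(1)$.

\emph{Step 2: The variance.} Let $s=s_{H'}$, and let $s^\alpha$ be its value when $Z_\alpha$ is replaced by an independent copy $Z_\alpha'$. The variance in the coordinate $\alpha$ is at most the mean square distance from the value at any fixed point. Average that point over $\{|Z_\alpha|\le2\}$, an event of probability at least $3/4$. The Efron--Stein inequality then gives
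\[
\Var s\le\frac43\sum_\alpha\E\big[|s^\alpha-s|^2;\,|Z_\alpha|\le2\big].
\]
With $\zeta=Z_\alpha'-Z_\alpha$ and $J=K_\alpha'\Lambda'Y'^*$, the matrix changes by $\zeta J+\bar\zeta J^*+|\zeta|^2Q_\alpha$. For $G=(H'-z)^{-1}$ it follows that
\[
p|s^\alpha-s|\le|\zeta|\big(|\Tr G^2J|+|\Tr G^2J^*|\big)+C|\zeta|^2\big(\|J\|_F^2+\|Q_\alpha\|_1\big).
\]
On the event above, $|\zeta|\le|Z_\alpha'|+2$, and this bound is independent of the original array. By \eqref{eq:condY}, the sum over $\alpha$ of the squared moduli of the two traces is at most $C\delta\|Y'\Lambda'\|_F^2$. Also $\E\|Y'\Lambda'\|_F^2=\sum k_\alpha$ and $\E\|J\|_F^4\le Ck_\alpha^2$. Therefore \eqref{eq:infl} yields $\Var s\le C\delta/p$.

Both claims in (ii) now follow from \eqref{eq:rank} on letting $R\to\infty$ through the integers. The second uses Chebyshev's inequality and the Borel--Cantelli lemma.

\subsection{Finite variance: proof of (iii)}

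Fix a large $r$. Let $Z_\alpha'=Z_\alpha$ if $|Z_\alpha|\le r$. Otherwise let $Z_\alpha'$ be an independent draw from the law of $Z$ given $|Z|\le r$. The array $(Z_\alpha')$ is independent of the array $(Z_\alpha\mathbf 1_{\{|Z_\alpha|>r\}})$. Let $\tilde Z_\alpha$ be the standardization of $Z_\alpha'$. It is bounded, and $\epsilon_r^2=\E|Z_\alpha-\tilde Z_\alpha|^2\to0$ as $r\to\infty$.

Let $\tilde H$ be built from $\tilde Z$. Let $\Delta_r=\Delta(\xi)$, where $\xi_\alpha$ is the centered version of $|Z_\alpha|^2\mathbf 1_{\{|Z_\alpha|>r\}}$. Then $\tilde H$ and $\Delta_r$ are independent. By \eqref{eq:diag}, $\E\tr|\Delta-\Delta_r|\to0$ and $\E\tr|\Delta(|\tilde Z|^2-1)|\to0$. The off-diagonal part is sesquilinear in the innovations, so Lemma \ref{lem:off} gives
\[
\E\tr|H-\Delta_r-\tilde H|\le8\kappa\epsilon_r+o(1).
\]
Couple the two Gaussian counterparts so that they have the joint covariance of $(Z,\tilde Z)$. In the same way, $\E\tr|H^g-\tilde H^g|\le8\kappa\epsilon_r+o(1)$. Now apply (ii) to $\tilde H$ conditionally on $\Delta_r$, with $B=\Delta_r$. It follows that $\limsup\E|s_H-\bar s_p[\Delta]|\le16\kappa\epsilon_r/v^2$. Letting $r\to\infty$ completes the proof. \qed

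\section{Proof of Theorem \ref{thm:sharp}}\label{sec:psharp}

\subsection{Sufficiency}

Under {\bf A}, $\langle\tr F^2\rangle=\sum_h\tr\Gamma_h\Gamma_h^*\le\sigma^2$. By \eqref{eq:N}, $N(\tr F)=O(b)$ and $\delta_p=O(p^{-1/2})$. In view of Proposition \ref{pro:univ}(iii), part (a) follows from
\begin{equation}\label{eq:goal}
\sup_B|\bar s_p[B]-m_p^0[B]|\to0 .
\end{equation}
By Vitali's theorem, applied along arbitrary sequences $B_p$, it is enough to prove this for large $v$.

\emph{Step 1: Reduction to finite order.} Let $X^{(q)}$ keep only the lags $|\ell|\le q$, and put
\[
\epsilon_{q,h}=\sum_{\ell\colon\max(|\ell|,|\ell+h|)>q}\bar a_\ell\bar a_{\ell+h}\le\bar\gamma_h,\qquad\epsilon_q^2=\sum_h\epsilon_{q,h}^2 .
\]
By dominated convergence, $\epsilon_q\to0$. The number $\epsilon_{q,h}$ bounds both $\|\Gamma_h-\Gamma_h^{(q)}\|$ and the norm of the lag-$h$ autocovariance of $X-X^{(q)}$. By \eqref{eq:N} and \eqref{eq:compare}, truncation changes $\bar s_p[B]$ by at most $C\sqrt{\epsilon_q}+o(1)$. It changes $\cS(M)$ by at most $2\sigma\epsilon_q\|M\|$ in norm. By Lemma \ref{lem:stab}, it therefore changes $m_p^0[B]$ by at most $C\epsilon_q$ for $v\ge3\sigma$. So it suffices to prove \eqref{eq:goal} for fixed $q$.

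\emph{Step 2: Finite order.} Now \eqref{eq:hyp} holds with a constant $f$ and $\delta=1/p$. Then $\Lambda=pfD/b$ satisfies \eqref{eq:condL} after division by a constant. By Proposition \ref{pro:gauss}, for $v\ge v_0(q)$ the solution $M$ of \eqref{eq:dyson} has $\|M\|\le2/v$ and $\bar s_p[B]-\tr M\to0$, uniformly in $B$. As maps for the operator norm, $\Psi^*$ and $\Psi$ have norms $O(\sqrt{p/n})$ and $O(\sqrt{n/p})$. Hence
\[
\cR(M)=\Psi(D\Psi^*(M)D)+O(\sqrt{p/n}).
\]
The function $u=\tr FM$ is a bounded trigonometric polynomial of degree at most $2q$. So $DT(u)D-T(u\cos^2\tau\theta)$ has $O(1)$ nonzero entries, all bounded. Also, for any $w$,
\[
\Psi(T(w))=\frac1b\sum_{|h|\le2q}(n-|h|)\langle we^{-ih\theta}\rangle\Gamma_h .
\]
Since $np/b^2\to1$, it follows that $\|\cR(M)-\cS(M)\|\to0$ uniformly in $B$. Lemma \ref{lem:stab} gives \eqref{eq:goal}, and (a) is proved.

\emph{Step 3: Proof of (b).} Under {\bf Z}, $\E\tr|\Delta|\to0$ by \eqref{eq:diag} and \eqref{eq:split}. Together with Proposition \ref{pro:univ}(iii) and \eqref{eq:goal}, this gives convergence in probability. For the almost sure statements it remains to show that $s_{C_\tau}-\E s_{C_\tau}\to0$ almost surely. If $\E|Z|^4<\infty$, this is Proposition \ref{pro:univ}(ii).

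If $\sum\ell^4\bar a_\ell<\infty$, take $q=\lfloor p^{1/3}\rfloor$. The spectral density of $X-X^{(q)}$ has norm $O(q^{-8})$. Lemma \ref{lem:off}, \eqref{eq:H} and \eqref{eq:split} then give $\E\tr|C_\tau-C_\tau^{(q)}|=O(q^{-4})$, which is summable in $p$. Changing one of the $p$ independent sequences $(Z_{jt})_t$ changes $C_\tau^{(q)}$ by a matrix of rank at most $4q+2$. By Lemma \ref{lem:basic} and McDiarmid's inequality, its Stieltjes transform deviates from the mean by more than $\epsilon$ with probability at most $4\exp(-c\epsilon^2p^{1/3})$. The Borel--Cantelli lemma completes the proof.

\subsection{Necessity of the tail condition}

Call a sequence of random matrices \emph{null} if its singular value distribution tends to the point mass at zero in probability. Equivalently, it is the sum of a sequence of norm $o_P(1)$ and one of rank $o_P(p)$. Null sequences are closed under addition and under multiplication by bounded matrices.

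\emph{Step 1: Under the hypothesis of (c), $\Delta$ is null.} Let $z=iv$ with $v\ge2\sigma$. Let $M_B$ solve \eqref{eq:dyson0}, and put $G_B=(B-z)^{-1}$ and $U_B=M_B-G_B=G_B\cS(M_B)M_B$. By \eqref{eq:S},
\[
\tr|U_\Delta-U_0|\le\frac{\sigma^2}{v^2}\big(3\tr|G_\Delta-G_0|+2\tr|U_\Delta-U_0|\big),
\]
so $\tr|U_\Delta-U_0|\le6\sigma^2v^{-2}\tr|G_\Delta-G_0|$. Let $e(v)=\tr\Delta^2(\Delta^2+v^2)^{-1}$. Then $\tr|G_\Delta-G_0|\le\sqrt{e(v)}/v$ and $\Im\tr(G_0-G_\Delta)=e(v)/v$. Hence
\[
e(v)\le6\sigma^2v^{-2}\sqrt{e(v)}+v\,|m_p^0[\Delta]-m_p^0[0]| .
\]
The last term is $o_P(1)$ by (a) and the hypothesis. For $v\ge\max(1,2\sigma)$ it follows that $e(1)\le v^2e(v)\le36\sigma^4v^{-2}+o_P(1)$. Since $v$ is arbitrary, $\Delta$ is null.

\emph{Step 2: A nonzero limit for the entries of $V_0$.} Suppose that {\bf Z} fails. Pass to a subsequence and increase $b$ so that $n\E\rho(|Z|^2/b)$ equals a positive constant. This multiplies $\Delta$ by a factor at most one, so $\Delta$ remains null. By \eqref{eq:split}, $V=(V_0)_{11}$ is bounded in $L^1$. Along a further subsequence it converges in law to an integrable variable $\xi$.

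Put $y=(|Z|^2-1)/b\ge-1/b$ and $\chi(x)=e^{-x}-1+x$. Then $\E e^{-tV}=(1+\E\chi(ty))^{n-\tau}$. Now $\chi\asymp\rho$ on $[-2,\infty)$, and $n\E\rho(y)\asymp1$ because $n/b^2\to0$. Thus $\E e^{-2V}$ is bounded and $\liminf\E e^{-V}>1$. It follows that $\xi$ is not identically zero.

\emph{Step 3: Contradiction.} Let $\Phi(U)=\sum_\ell\re(A_{\ell+\tau}UA_\ell^*)$. This map has norm at most $\bar\gamma_\tau$ for both the operator norm and the trace norm, and $\Phi(I)=\Sigma_\tau$. Couple $V_0$ with $\Xi=\diag(\xi_1,\ldots,\xi_p)$, where the $\xi_j$ are i.i.d.\ copies of $\xi$, so that $V_0-\Xi$ is null. Since $\E\tr|V_\ell-V_0|\le4|\ell|/b$, each $V_\ell-\Xi$ is null. The terms of $\Delta-\Phi(\Xi)$ with $|\ell|>q$ have expected normalized trace norm at most $C\sum_{|\ell|>q}\bar a_\ell\bar a_{\ell+\tau}$. Hence $\Phi(\Xi)$ is null.

Truncating $\xi$ writes $\Phi(\Xi)$ as a bounded matrix plus one whose expected normalized trace norm is arbitrarily small. Being null, $\Phi(\Xi)$ therefore satisfies $\E\tr|\Phi(\Xi)|\to0$. As $\E\Phi(\Xi)=(\E\xi)\Sigma_\tau$, this forces $\E\xi=0$. With $P_j=\Phi(e_je_j^*)$, it then gives
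\[
\E|\xi|\cdot\frac1p\sum_j\|P_j\|_F^2=\E\tr\big[\Phi(\Xi)\Phi(\sgn\Xi)\big]\to0 .
\]
On the other hand, the terms of $P_j$ with $|\ell|\le q$ have total rank at most $4q+2$. Therefore
\[
\tr|\Sigma_\tau|\le\frac1p\sum_j\|P_j\|_1\le\frac{\sqrt{4q+2}}p\sum_j\|P_j\|_F+\sum_{|\ell|>q}\bar a_\ell\bar a_{\ell+\tau}.
\]
Since $\E|\xi|>0$, the last two displays give $\tr|\Sigma_\tau|\to0$ along the subsequence. This contradiction proves (c).

\subsection{Necessity of the summability condition}

In (d), $F=fI$ with $\|f\|_2=\infty$. Choose $b$ so that $\Tr\rho(\Theta)=p$, where $\Theta=pT(f)/b$. For fixed $c,K>0$ and large $p$,
\[
\frac1p\Tr\rho\Big(\frac{pT(f)}{c\sqrt{np}}\Big)\ge\frac{\Tr T(f\wedge K)^2}{c^2n}\to\frac{\|f\wedge K\|_2^2}{c^2}.
\]
The limit exceeds one when $K$ is large, so $b/\sqrt{np}\to\infty$. In particular \eqref{eq:hyp} holds with $\delta=1/p$.

Suppose that $(\E\mu_{C_0})$ is tight along a subsequence. Then $H=\sqrt{np}\,C_0/b$ is null along it. By Proposition \ref{pro:univ}, $m=m_p[\Delta](i)\to i$ in probability. By \eqref{eq:sep}, $m=s_\Delta(i+r_p(m))$, so $|m|\le(1+\Im r_p(m))^{-1}$. With $\lambda_k$ the eigenvalues of $\Theta$, this shows that
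\[
\Im r_p(m)=\frac1p\sum_k\frac{\lambda_k^2\,\Im m}{|1+\lambda_km|^2}\to0,\qquad\text{and hence}\qquad\frac1p\sum_k\min(\lambda_k^2,1)\to0 .
\]
Thus eigenvalues below any fixed level contribute $o(1)$ both to $r_p(m)$ and to $p^{-1}\sum\rho(\lambda_k)=1$. As $x\to\infty$, $\phi_m(x)/\rho(x)\to1/2$ uniformly for $m$ near $i$. So $r_p(m)\to1/2$ and $s_\Delta(i+1/2)\to i$. Taking imaginary parts shows that $\mu_\Delta$ converges to the point mass at $1/2$.

The matrix $\Delta$ is diagonal with identically distributed entries, so $\Delta_{11}\to1/2$ in probability. But $\Delta_{11}=\sum_uw_u(|Z_{1u}|^2-1)$ with summable weights $0\le w_u\le\bar\gamma_0/b$. By Lemma \ref{lem:feige}, $\mathbb P(\Delta_{11}\le\bar\gamma_0/b)\ge1/13$. This contradiction proves (d). \qed

\subsection{Proof of Corollary \ref{cor}}

It suffices to show that $\nu_p^0[0]$ converges. For large $|z|$, the solution of \eqref{eq:dyson0} with $B=0$ is $-\sum_kM_kz^{-k-1}$, where $M_0=I$, $M_1=0$ and $M_k=\sum_{i+j=k-2}\cS(M_i)M_j$. Comparison with the Catalan numbers gives $\|M_k\|\le(2\sigma)^k$. So $\nu_p^0[0]$ is supported in $[-2\sigma,2\sigma]$ and has moments $\tr M_k$. By \eqref{eq:S}, each moment is a series of products of normalized traces of words in the $\Gamma_h$, and this series converges uniformly in $p$. This proves (i).

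In (ii), $|R_\tau|\le\sigma^2$, so for $v\ge3\sigma$ the equation for $\beta$ is a contraction on $\{|\beta|\le v/2\}$. By Parseval's identity, $R_\tau$ is a uniformly convergent series of products of bounded continuous functions of $\mathbf a$ and of $\mathbf a'$. Hence $\beta$ is continuous, and
\[
\sup_{\mathbf a}\Big|\beta(z,\mathbf a)+\frac1p\sum_j\frac{R_\tau(\mathbf a,\mathbf a_j)}{z+\beta(z,\mathbf a_j)}\Big|\to0 .
\]
So $-U\diag((z+\beta(z,\mathbf a_j))^{-1})U^*$ solves \eqref{eq:dyson0} up to an error of norm $o(1)$. Lemma \ref{lem:stab} completes the proof. \qed

\section{Proof of Theorem \ref{thm:long}}\label{sec:plong}

Put $u(\theta)=p|\theta|^{-2d}/b$. Let $\phi$ be continuous on $[0,\infty)$ with at most linear growth and $\phi(x)=ax^2+O(x^3)$ at zero. Substitute $x=n\theta/p$ if $d>1/4$, and $x=n\theta\log(n/p)/p$ if $d=1/4$. This gives
\begin{equation}\label{eq:scaling}
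\frac np\langle\phi(u)\rangle\to\frac1\pi\int_0^\infty\phi(x^{-2d})\,dx\quad(d>\tfrac14),\qquad\frac np\langle\phi(u)\rangle\to\frac a\pi\quad(d=\tfrac14).
\end{equation}
The choice $\phi=\rho$ shows that $N(|\theta|^{-2d})=O(b)$. By \eqref{eq:pole}, $N(\|F\|)=O(b)$, so Theorem \ref{thm:general} applies with $\delta_p=O(1/p)$. It remains to find the limit of $\nu_p[B]$. In case (a), $B=0$. In case (b), by a subsequence argument, $B$ may be taken nonrandom with $\mu_B\to\mu$. By Proposition \ref{pro:univ}(i), $m_p[B]$ can be computed up to $o(1)$ from any Gaussian linear process with spectral density $F$.

\emph{Step 1: Reduction to lag zero.} Let $W_t=X_t-X_{t-\tau}$. Then $XX^*-XDX^*$ equals $\frac12\sum_{t=1}^nW_tW_t^*$, up to $3\tau$ rank-one terms of bounded expected normalized trace norm. The spectral density of $W_t$ is bounded. By Lemma \ref{lem:off} and \eqref{eq:diag}, the centered sum has expected normalized trace norm $O(\sqrt{np})=o(b)$. So one may take $\tau=0$.

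\emph{Step 2: Reduction to a separable spectral density.} Use the transfer functions $A=F^{1/2}$ and $A'=|\theta|^{-d}\Omega^{1/2}$. The inequality $\|P^{1/2}-Q^{1/2}\|^2\le\|P-Q\|$ gives $\|A-A'\|^2\le|\theta|^{-2d}\omega$. For every $\epsilon>0$,
\[
N(|\theta|^{-2d}\omega)\le\epsilon N(|\theta|^{-2d})+C_\epsilon\sqrt{np}.
\]
The left side is thus $o(b)$, and by \eqref{eq:compare} one may take $F=|\theta|^{-2d}\Omega$. Then \eqref{eq:sep} holds with $\Theta=T(u)$.

\emph{Step 3: The limit of $r_p$.} The first two derivatives of $\phi_w$ are bounded on $\mathbb R$, locally uniformly in $w\in\mC^+$. Let $u_\epsilon(\theta)=u(\max(|\theta|,\epsilon p/n))\le u(\theta)$. Direct integration gives
\[
\frac np\langle u-u_\epsilon\rangle\le C\epsilon^{1-2d},\qquad\|u_\epsilon\|_2^2\le C_\epsilon\frac pn,\qquad\|u_\epsilon'\|_2^2\le C_\epsilon\frac np .
\]
By the first bound and monotonicity of eigenvalues, replacing $u$ by $u_\epsilon$ changes both $r_p(w)$ and $(n/p)\langle\phi_w(u)\rangle$ by at most $C\epsilon^{1-2d}$. For $u_\epsilon$ these two quantities differ by at most $C_\epsilon/p$, by Lemma \ref{lem:toep}. For $d>1/4$,
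\[
\frac1\pi\int_0^\infty\phi_w(x^{-2d})\,dx=\frac\gamma\pi\int_0^\infty\frac{y^{1-\gamma}w}{1+yw}\,dy=c_dw^{\gamma-1}.
\]
So \eqref{eq:scaling} shows, for all $1/4\le d<1/2$, that $r_p(w)\to c_dw^{\gamma-1}$ locally uniformly on $\mC^+$.

\emph{Step 4: Identification.} By Montel's theorem, every subsequence has a further one along which $(\tr\Omega M,\tr M)$ converges to a pair of analytic functions $(w,s)$. The measures $\E\mu_{B+H^g}$ are tight, so $s$ is the Stieltjes transform of a probability measure. For $z=iv$, the bound $\|zM\|\le1$ gives $\tr|I+zM|^2\le2\Re(1+z\tr M)$. Hence $iv\,w(iv)\to-\lim\tr\Omega\ne0$ as $v\to\infty$. Thus $w$ is nonconstant and takes values in $\mC^+$.

Passing to the limit in \eqref{eq:sep} yields the stated equations. For fixed $z$, they say that $w$ is a fixed point of a bounded analytic self-map of $\mC^+$. Such a map is not the identity, so by the Schwarz lemma it has at most one fixed point. The limit is therefore unique. \qed

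\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:basic}
For Hermitian $p\times p$ matrices $B$ and $B'$,
\[
|s_B-s_{B'}|\le\min\Big\{\frac{\tr|B-B'|}{v^2},\ \frac{2\rank(B-B')}{pv}\Big\}.
\]
\end{lemma}
\begin{proof}
The difference of the resolvents equals $(B-z)^{-1}(B'-B)(B'-z)^{-1}$ and has norm at most $2/v$.
\end{proof}

\begin{lemma}\label{lem:stab}
Suppose that a map $\cR$ satisfies $\|\cR(M)\|\le v/2$ and $\|\cR(M)-\cR(M')\|_1\le(v^2/8)\|M-M'\|_1$ on the ball $\{\|M\|\le2/v\}$. Then $(B-z-\cR(M))M=I$ has a unique solution $M$ in the ball, and every $M'$ in the ball satisfies
\[
\|M'-M\|_1\le\frac4v\,\|(B-z-\cR(M'))M'-I\|_1 .
\]
The hypotheses hold for $\cS$ when $v\ge3\sigma$.
\end{lemma}
\begin{proof}
The map $M\mapsto(B-z-\cR(M))^{-1}$ preserves the ball and has Lipschitz constant $1/2$ in trace norm. It moves $M'$ by at most $2/v$ times the residual on the right.
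\end{proof}

\begin{lemma}\label{lem:toep}
For real integrable $u$ and convex $\phi$, $\Tr\phi(T(u))\le n\langle\phi(u)\rangle$. If $u$ is periodic and Lipschitz, and $\phi$ is a complex-valued $C^2$ function, then
\[
|\Tr\phi(T(u))-n\langle\phi(u)\rangle|\le\|\phi''\|_\infty\|u\|_2\|u'\|_2 .
\]
\end{lemma}
\begin{proof}
Let $x_k$ be orthonormal eigenvectors of $T(u)$. The functions $h_k=|\mathbf e_\theta^*x_k|^2$ satisfy $\langle h_k\rangle=1$ and $\sum h_k=n$, and the eigenvalues are $\langle uh_k\rangle$. Jensen's inequality gives the first claim. Apply it to $\frac12\|\phi''\|_\infty x^2\pm\Re\phi$, and likewise with $\Im\phi$. The second claim follows because, in terms of the Fourier coefficients of $u$,
\[
n\langle u^2\rangle-\Tr T(u)^2=\sum_h\min(|h|,n)|\hat u_h|^2\le\|u\|_2\|u'\|_2 .\qedhere
\]
\end{proof}

\begin{lemma}[Feige, 2006]\label{lem:feige}
Let $y_k$ be independent nonnegative random variables with $\E y_k\le a$ and $\sum\E y_k<\infty$. Then $\mathbb P\big(\sum(y_k-\E y_k)\le a\big)\ge1/13$.
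\end{lemma}

Feige states this for finite sums. The infinite case follows by weak convergence.

\end{document}
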